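\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
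\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nneg}{neg}

\title{Sharp Norm Bounds for Polynomial Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tulsiani and Wu bounded the Schatten moments of a multilinear polynomial random matrix in terms of matrices of its partial derivatives. We prove an optimal form of their inequality, for every degree and every even moment, without assuming bounded variables. The best constant is a moment of a Charlier polynomial of a Poisson variable.

We then determine the spectral norm itself when the covariance parameter $v$ of Bandeira, Lucca, Nizi\'c-Nikolac and van Handel is small. The norm is approximated, with leading constant one, by that of an explicit deterministic matrix. In degree $d$ and dimension $N$, the error term carries the factor $(\log N)^{d/2}$, and this power is optimal. As an application, we find the exact asymptotic norm of a family of graph matrices.
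\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n$ be independent real random variables with mean zero and variance one. The norm of a linear random matrix $\sum_i\bA_ix_i$ is well understood. The noncommutative Khintchine inequality gives it up to a logarithmic factor, and the best constant in that inequality is known for even moments \cite{Buc01}. The theory of intrinsic freeness often gives the norm up to a factor $1+o(1)$ \cite{BBvH23,BCSvH24}.

The analysis of spectral algorithms and of sum-of-squares relaxations leads instead to matrices of the form
\begin{equation}\label{eq:F}
\bF=\sum_{S\subseteq[n],\,|S|\le d}\bA_S\,x_S,\qquad x_S=\prod_{i\in S}x_i,\quad \bA_S\in\R^{N_1\times N_2}.
\end{equation}
We write $N=N_1+N_2$. This paper proves counterparts of both sharp results for every degree $d\ge1$.

\paragraph{Bounds via derivative matrices.}
Let $\bF$ be homogeneous of degree $d=a+b+c$. The block matrix $\bF_{a,b,c}$ lists its $d$-th partial derivatives, with $a$ indices running down the rows, $b$ along the columns and $c$ along the diagonal. For i.i.d.\ variables with $|x_i|\le L$ and for $p\ge8$, the main theorem of Tulsiani and Wu \cite[Theorem 4.5]{TW24} states that
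\begin{equation}\label{eq:TW}
\E\norm{\bF}_p^p\le(12dp)^{dp}\sum_{a+b+c=d}L^{pc}\norm{\bF_{a,b,c}}_p^p .
\end{equation}
They decouple $\bF$ and apply a linear inequality $d$ times. This scheme goes back to Haagerup and Pisier \cite{HP93}. It was developed independently of \cite{TW24} by Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH25}, who obtained better logarithmic factors. Rajendran and Tulsiani \cite{RT23} used a recursion based on Efron--Stein inequalities.

\paragraph{Removing the logarithm.}
For homogeneous $\bF$ in i.i.d.\ variables, it is also shown in \cite{BLNvH25} that
\begin{equation}\label{eq:BLNvH}
\E\norm{\bF}\le C_d\bigl(\sigma+L^d\log(N+n)^{(d+3)/2}\,v\bigr),
\end{equation}
where $L$ bounds the $L^{\log(N+n)}$ norm of the variables and $\sigma,v$ are defined below. For Gaussian or Rademacher variables their exponent is $(d+2)/2$. When $v$ is small this gives the order of $\E\norm{\bF}$, but the iteration loses the constant.

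More recently, Zhao \cite{Zha26} characterized the moments of Banach-valued Gaussian chaos, up to factors $C_d$, in terms of expected norms. Sharp growth rates for graph matrices are studied in \cite{XFQT26}. For linear models, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26} replace the random matrix by its multiplication operator on polynomials, written with creation and annihilation operators. Section~\ref{sec:sharp} has the same starting point, and its contribution is the case $d\ge2$.

\subsection*{Methods and results: a technical overview}

Let $\Pi_\lambda$ be a Poisson variable of mean $\lambda$. Define the normalized Charlier polynomials $Q_{d,\lambda}$ of $\Pi_\lambda$ by
\[
\sum_{d\ge0}Q_{d,\lambda}z^d=e^{-\lambda z}(1+z)^{\Pi_\lambda}.
\]

\begin{theorem}[Optimal moment bound]\label{thm:moment}
Let $t\ge2$ be an integer, and suppose that $\E x_i^{2t}\le L^{2t}$ for all $i$. Let $\bF$ be multilinear and homogeneous of degree $d$. For every $\lambda>0$,
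\[
\E\norm{\bF}_{2t}^{2t}\le\E Q_{d,\lambda}^{2t}\cdot\max_{a+b+c=d}\frac{L^{2tc}\norm{\bF_{a,b,c}}_{2t}^{2t}}{\lambda^{t(a+b)+c}} .
\]
For every $d$, $t$ and $\lambda$, the factor $\E Q_{d,\lambda}^{2t}$ is the smallest possible, even for scalar polynomials in i.i.d.\ variables.
\end{theorem}

The choices $\lambda=1$ and $\lambda=dt$ give, respectively,
\begin{align}
\bigl(\E\norm{\bF}_{2t}^{2t}\bigr)^{1/2t}&\le\Bigl(\frac{4et}{\log(1+2dt)}\Bigr)^d\max_{a+b+c=d}L^c\norm{\bF_{a,b,c}}_{2t},\label{eq:one}\\
\bigl(\E\norm{\bF}_{2t}^{2t}\bigr)^{1/2t}&\le10^d\max_{a+b+c=d}(t/d)^{(a+b)/2}(tL)^c\norm{\bF_{a,b,c}}_{2t}.\label{eq:two}
\end{align}
The corresponding prefactor in \eqref{eq:TW} is $(24dt)^d$. We do not know the best constant for exponents other than even integers, but \eqref{eq:two} extends to all real exponents $p\ge2$ with another absolute constant (Proposition~\ref{prop:real}). Section~\ref{sec:general} treats polynomials that are not multilinear.

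The proof does not decouple. A theorem of Hein\"avaara \cite{Hei23} lets us pass to compound Poisson variables at no cost. The trace moment then becomes a sum of diagrams. A reflection argument shows that the largest normalized diagram is the power of a Schatten norm of a derivative matrix.

\paragraph{The spectral norm.}
Now let $\bF$ be any polynomial \eqref{eq:F}. Let $\hF_{a,b}$ have block rows indexed by $a$-sets $I$ and block columns indexed by $b$-sets $J$. Its block is $\bA_{I\cup J}$ if $I\cap J=\emptyset$, and zero otherwise. Put
\[
\sigma(\bF)=\sum_{a+b\le d}\norm{\hF_{a,b}},\qquad
v(\bF)=\max_{1\le r\le d}\ \sup_{\norm{u}_2=1}\Bigl(\E\Bigl\lVert\sum_{|R|=r}u_R\,\partial_R\bF\Bigr\rVert_F^2\Bigr)^{1/2}.
\]
For homogeneous $\bF$, these agree with the parameters of \cite{BLNvH25} up to factors $C_d$. In the next two theorems we assume only that
\begin{equation}\label{eq:L}
\norm{x_i}_{L^q}\le L\quad\text{for all }i,\qquad q=\max(3,\log N).
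\end{equation}

\begin{theorem}[Leading constant one]\label{thm:one}
For $0<\varepsilon\le1$,
\[
\E\norm{\bF}\le(1+\varepsilon)\,\sigma(\bF)+C_d\,\varepsilon^{-d}(L^2\log N)^{d/2}\,v(\bF).
\]
\end{theorem}

The main term is the one in the operator-valued Haagerup inequality for free groups \cite{Buc99}. It need not equal the norm, because the different derivative matrices interact. To capture this interaction, define the deterministic block matrix
\[
\bF^{[m]}=\bigl[\bA_{W\triangle W'}\bigr]_{|W|,|W'|\le m},
\]
where $\bA_S=0$ for $|S|>d$.

\begin{theorem}[The norm to first order]\label{thm:exact}
For every integer $m\ge1$,
\[
\E\,\Bigl|\norm{\bF}-\norm{\bF^{[m]}}\Bigr|\le C_d\Bigl(\frac{\sigma(\bF)}{m^2}+m^{7d^2}(L^2\log N)^{d/2}\,v(\bF)\Bigr).
\]
\end{theorem}

The power $d/2$ of the logarithm is optimal in both theorems (Remark~\ref{rem:opt}). We have not optimized the powers of $\varepsilon$ and $m$.

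The trace method compares $\bF$ with $\bF^{[M]}$ for $M$ of order $\log N$. The main step is to lower $M$ to a value $m$ that does not depend on the dimension. After a linearization, we show that block Gaussian elimination produces nearly the same pivots on every window of consecutive set sizes. It is therefore enough to examine the lowest window.

\subsection*{Applying the bounds}

If $(L^2\log N)^{d/2}v=o(\sigma)$, Theorem~\ref{thm:exact} determines $\norm{\bF}$ up to $o(\sigma)$, and the answer does not depend on the laws of the variables. Accuracy $\varepsilon\sigma$ requires only $m=O_d(\varepsilon^{-1/2})$, so the deterministic matrix has polynomial size. Section~\ref{sec:app} evaluates the limit for graph matrices of $2$-connected shapes with one vertex on each side.

Like \eqref{eq:BLNvH}, Theorems~\ref{thm:one} and~\ref{thm:exact} remove the logarithm only when $v$ is small. This excludes, for example, the tensor product of two Wigner matrices. Theorem~\ref{thm:moment} has no such restriction.

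\section{Preliminaries and Notation}

\paragraph{Norms and constants.}
We write $\norm\cdot$, $\norm\cdot_F$ and $\norm\cdot_p$ for the operator, Frobenius and Schatten norms, and $\norm\cdot_{L^p}$ for norms of random variables. The notation $\lesssim$ hides a factor that depends only on $d$. For a symmetric matrix $X$, $\nneg(X)$ is its number of negative eigenvalues. The dilation of a matrix $X$ is $\bigl(\begin{smallmatrix}0&X\\X^\T&0\end{smallmatrix}\bigr)$.

\paragraph{Partial derivatives.}
The block rows of $\bF_{a,b,c}$ are indexed by $(\mathbf i,\mathbf k)\in[n]^a\times[n]^c$, and its block columns by $(\mathbf j,\mathbf k')\in[n]^b\times[n]^c$. The block is $\partial_{\mathbf i}\partial_{\mathbf j}\partial_{\mathbf k}\bF$ if $\mathbf k=\mathbf k'$, and zero otherwise. A coefficient whose index is written with $\sqcup$ is zero unless the sets are disjoint. Thus
\[
\E\Bigl\lVert\sum_Ru_R\,\partial_R\bF\Bigr\rVert_F^2=\sum_I\Bigl\lVert\sum_Ru_R\bA_{R\sqcup I}\Bigr\rVert_F^2 .
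\]

\paragraph{Results we use.}
\begin{enumerate}
\item[(P1)] \cite{Hei23} If $A,B$ are symmetric and $h$ is smooth with $h''''\ge0$, then $u\mapsto\tr h(A+uB)$ has nonnegative fourth derivative.

\item[(P2)] \cite[Theorem 12.7]{LP17} Let $\cI_d$ be the multiple Wiener--It\^o integral of a Poisson process with finite intensity $\mu$. For symmetric $f_j\in L^{2t}(\mu^d)$,
\[
\E\prod_{j=1}^{2t}\cI_d(f_j)=\sum_\pi\int\Bigl(\bigotimes_jf_j\Bigr)_\pi\,d\mu^{|\pi|}.
\]
Here $\pi$ ranges over the partitions of the $2td$ arguments in which each block has at least two elements and at most one element from each $f_j$. Arguments in the same block are identified. For Gaussian multiple integrals the same formula holds with only the blocks of size two (Wick's formula).

\item[(P3)] \cite[Theorem 0.4]{JZ13} For independent centered random matrices $Y_i$ and real $p\ge2$, with $C$ absolute,
\[
\Bigl(\E\Bigl\lVert\sum_iY_i\Bigr\rVert_p^p\Bigr)^{1/p}\le C\sqrt p\Bigl(\Bigl\lVert\bigl(\textstyle\sum_i\E Y_iY_i^\T\bigr)^{1/2}\Bigr\rVert_p+\Bigl\lVert\bigl(\sum_i\E Y_i^\T Y_i\bigr)^{1/2}\Bigr\rVert_p\Bigr)+Cp\bigl(\sum_i\E\norm{Y_i}_p^p\bigr)^{1/p}.
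\]

\item[(P4)] \cite[Theorem 2]{BBLM05} Let $Z$ be a function of $x=(x_1,\dots,x_n)$, and obtain $Z^{(i)}$ by resampling $x_i$. Put $V_+=\sum_i\E[(Z-Z^{(i)})_+^2\mid x]$. Then $\norm{(Z-\E Z)_+}_{L^p}\le2\sqrt p\,\norm{\sqrt{V_+}}_{L^p}$ for $p\ge2$.
\end{enumerate}

\section{Reflection Inequalities}

Fix $t\ge2$ and a finite measure space $(\Omega,\mu)$. Let $f:\Omega^d\to\R^{N_1\times N_2}$ be symmetric in its arguments, with entries in $L^{2t}$. For $a+b+c=d$ and $z\in\Omega^c$, let $f_z:L^2(\mu^b;\R^{N_2})\to L^2(\mu^a;\R^{N_1})$ be the integral operator with kernel $f(\cdot,\cdot,z)$. Define
\[
\norm f_{a,b,c}^{2t}=\int\norm{f_z}_{2t}^{2t}\,d\mu^c(z),\qquad
K_\lambda(f)=\max_{a+b+c=d}\frac{\norm f_{a,b,c}^{2t}}{\lambda^{t(a+b)+c}} .
\]

A \emph{diagram} is a multiset $\cB$ of subsets of the cycle $\Z_{2t}$, called blocks. Each block has size at least two, and each position lies in exactly $d$ blocks. With $f_j=f$ for odd $j$ and $f_j=f^\T$ for even $j$, set
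\[
\val(\cB)=\int\tr\prod_{j=1}^{2t}f_j\bigl((\omega_B)_{B\ni j}\bigr)\prod_{B\in\cB}d\mu(\omega_B).
\]
The integral converges absolutely by H\"older's inequality.

Bounding such expressions by repeated Cauchy--Schwarz is Buchholz's method for pairings \cite{Buc01}. De la Salle \cite{dlS09} used it for noncrossing partitions. We need it for blocks of all sizes.

\begin{lemma}[Reflection]\label{lem:reflect}
Every diagram satisfies $|\val(\cB)|\le K_\lambda(f)\,\lambda^{|\cB|}$. If all its blocks have size two, the maximum defining $K_\lambda(f)$ may be restricted to $c=0$.
\end{lemma}

\begin{proof}
Let $H$ be an arc of $t$ consecutive positions, and let $\rho$ be the reflection of the cycle that exchanges $H$ and $H^c$. Call a block \emph{crossing} if it meets both arcs. We form a diagram $\cB_H$ as follows. Each block $B\subseteq H$ gives the two blocks $B$ and $\rho B$. Each crossing block gives the single block $(B\cap H)\cup\rho(B\cap H)$. Blocks inside $H^c$ are discarded. Note that $|\cB_H|+|\cB_{H^c}|=2|\cB|$.

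Integrate out the variables of the blocks that do not cross. This gives $\val(\cB)=\int\tr(XY)$, where $X$ and $Y$ come from the two arcs. Since $\rho$ changes parity, we have $\val(\cB_H)=\int\norm X_F^2$ and $\val(\cB_{H^c})=\int\norm Y_F^2$. Hence
\[
|\val(\cB)|^2\le\val(\cB_H)\val(\cB_{H^c}).
\]
If $\cB$ maximizes $|\val(\cB)|\lambda^{-|\cB|}$ among the finitely many diagrams, then so do $\cB_H$ and $\cB_{H^c}$.

Among the maximizers, choose $\cB$ with the largest value of
\[
\Phi(\cB)=\sum_{B\in\cB}\bigl(|B|^2+e(B)\bigr),
\]
where $e(B)$ counts the edges of the cycle contained in $B$. Then $\Phi(\cB_H)+\Phi(\cB_{H^c})-2\Phi(\cB)\le0$ for every $H$. A block that does not cross contributes zero to this expression. A crossing block contributes $2(|B\cap H|-|B\setminus H|)^2$, plus the number of the two cut edges having exactly one endpoint in $B$. So every crossing block is split evenly, and contains both or neither of the endpoints of each cut edge.

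Let $B\ne\Z_{2t}$ be a block, and pick $j\in B$ with $j+1\notin B$. By the second property, $B$ lies in the arc $\{j-t+1,\dots,j\}$. Let $j'$ be its first element in this arc. Then $B$ crosses the cut between $j'$ and $j'+1$, with $j'$ alone on its side. The two properties force $B=\{j',j'+1\}$.

Thus $\cB$ consists of $c$ copies of the whole cycle together with edges. Every position is covered $d$ times, so the multiplicities of the edges alternate between two values $a,b$ with $a+b+c=d$. Therefore $|\cB|=t(a+b)+c$ and
\[
\val(\cB)=\int\tr(f_zf_z^\T)^t\,d\mu^c(z)=\norm f_{a,b,c}^{2t}.
\]
For the last assertion, run the argument within the diagrams whose blocks all have size two. Reflection preserves this class.
\end{proof}

\begin{lemma}\label{lem:poisson}
The Poisson integral of $f$ satisfies $\E\norm{\cI_d(f)/d!}_{2t}^{2t}\le K_\lambda(f)\,\E Q_{d,\lambda}^{2t}$.
\end{lemma}

\begin{proof}
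Apply (P2) entrywise. Each partition $\pi$ contributes the value of a diagram with $|\pi|$ blocks. By Lemma~\ref{lem:reflect}, the left side is at most $K_\lambda(f)\,d!^{-2t}\sum_\pi\lambda^{|\pi|}$. On a space of total mass $\lambda$ we have $\cI_d(1)=d!\,Q_{d,\lambda}$. So (P2) also gives $\sum_\pi\lambda^{|\pi|}=d!^{2t}\,\E Q_{d,\lambda}^{2t}$.
\end{proof}

\section{Multilinear Polynomial Random Matrices}\label{sec:multi}

Let $x_{i,1},x_{i,2},\dots$ be copies of $x_i$, and let $\nu_i$ be Poisson of mean one, all independent. Put $y_i=\sum_{j\le\nu_i}x_{i,j}$. For scalar sums, the following comparison is the classical route to exact Rosenthal inequalities; see \cite{Pin15}.

\begin{lemma}\label{lem:compare}
For multilinear $\bF$, we have $\E\norm{\bF(x)}_{2t}^{2t}\le\E\norm{\bF(y)}_{2t}^{2t}$.
\end{lemma}

\begin{proof}
We replace one variable at a time. With the others fixed, the function to be averaged is $\phi(u)=\norm{A+uB}_{2t}^{2t}$. By (P1) applied to the dilations, $\phi''$ is convex. Jensen's inequality then shows that $\psi(u)=\E\phi(u+x_i)-\phi(u)$ is convex.

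Let $s_k=\sum_{j\le k}x_{i,j}$. The differences $\E\phi(s_{k+1})-\E\phi(s_k)=\E\psi(s_k)$ are nondecreasing in $k$, so $k\mapsto\E\phi(s_k)$ is convex. Since $\E\nu_i=1$, we get $\E\phi(s_1)\le\E\phi(s_{\nu_i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The points $(i,x_{i,j})$ with $j\le\nu_i$ form a Poisson process on $\Omega=[n]\times\R$ with intensity $\mu=\sum_i\delta_i\otimes\mathrm{law}(x_i)$. Take
\[
f\bigl((i_1,u_1),\dots,(i_d,u_d)\bigr)=u_1\cdots u_d\;\partial_{i_1}\cdots\partial_{i_d}\bF .
\]
This kernel integrates to zero in each argument, so $\cI_d(f)$ is its sum over ordered tuples of distinct points. That is, $\cI_d(f)=d!\,\bF(y)$.

The functions $(i',u)\mapsto u\,1_{i'=i}$, for $i\in[n]$, are orthonormal in $L^2(\mu)$. Hence $f_z$ is, up to isometries, a diagonal block of $\bF_{a,b,c}$ multiplied by the $c$ real coordinates of $z$. It follows that $\norm f_{a,b,c}\le L^c\norm{\bF_{a,b,c}}_{2t}$. Lemmas~\ref{lem:poisson} and~\ref{lem:compare} now give the inequality.

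For optimality, let $\xi_i$ be independent Bernoulli variables of mean $\theta=\lambda/n$. Put $s^2=\theta(1-\theta)$, $x_i=(\xi_i-\theta)/s$ and $\bF=s^d\sum_{|S|=d}x_S$. We may take $L^{2t}=\theta s^{-2t}$. Bounding each diagonal block by its Frobenius norm gives
\[
L^{2tc}\norm{\bF_{a,b,c}}_{2t}^{2t}\le(\theta s^{-2t})^c\,n^c\,(n^{a+b}s^{2d})^t\le\lambda^{t(a+b)+c}.
\]
So the maximum in the theorem is at most one. On the other hand, $\bF$ is the coefficient of $z^d$ in $\prod_i(1+z(\xi_i-\theta))$, and it converges in law to $Q_{d,\lambda}$ as $n\to\infty$. Fatou's lemma gives $\liminf\E\bF^{2t}\ge\E Q_{d,\lambda}^{2t}$.
\end{proof}

To derive \eqref{eq:one} and \eqref{eq:two}, put $q=2dt$ and $\beta=\log(1+q/\lambda)$. Then
\[
\E\Pi_\lambda^q\le(q/e\beta)^q\,\E e^{\beta\Pi_\lambda}=(q/\beta)^q,\qquad\lambda\le q/\beta .
\]
Since $|Q_{d,\lambda}|\le(\Pi_\lambda+\lambda)^d/d!$, we obtain $\norm{Q_{d,\lambda}}_{L^{2t}}\le(4et/\beta)^d$.

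For other exponents we return to iteration, with a random thinning that keeps the constant exponential in $d$.

\begin{proposition}\label{prop:real}
Let $p\ge2$ be real, let $\norm{x_i}_{L^p}\le L$, and let $\bF$ be multilinear and homogeneous of degree $d$. With $C$ absolute,
\[
\bigl(\E\norm{\bF}_p^p\bigr)^{1/p}\le C^d\max_{a+b+c=d}(p/d)^{(a+b)/2}(pL)^c\norm{\bF_{a,b,c}}_p .
\]
\end{proposition}

\begin{proof}
Take $d$ independent copies of each $x_i$. Keep each copy independently with probability $1/d$, set the others to zero, and call the results $z_i^{(1)},\dots,z_i^{(d)}$. Realize $x_i$ as a uniformly chosen kept copy, or as a fresh copy if none is kept. Then $\E[z_i^{(s)}\mid x]=\kappa x_i/d$, where $\kappa=1-(1-1/d)^d\ge1/2$. Therefore
\[
\bF(x)=\frac{(d/\kappa)^d}{d!}\;\E\Bigl[\sum_{\mathbf i\in[n]^d}\partial_{\mathbf i}\bF\cdot z^{(1)}_{i_1}\cdots z^{(d)}_{i_d}\Bigm|x\Bigr].
\]
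The prefactor is at most $(2e)^d$. Apply Jensen's inequality, and then apply (P3) conditionally to each of the $d$ vectors $z^{(s)}$. Each application either moves an index to the rows or columns at cost $C\sqrt{p/d}$, or moves it to the diagonal at cost $CpL$. There are $3^d$ resulting terms.
\end{proof}

\section{General and Gaussian Polynomial Random Matrices}\label{sec:general}

Let $\bF$ be any matrix-valued function of independent variables with $\E\norm{\bF}^{2t}<\infty$. Write its Hoeffding decomposition as $\bF=\sum_S\bF_S$. Thus $\bF_S$ depends only on $(x_i)_{i\in S}$ and has mean zero in each of these variables. For a polynomial of degree $d$, only sets with $|S|\le d$ occur.

On the space $(\Omega,\mu)$ of Section~\ref{sec:multi}, let $f^{(k)}((i_1,u_1),\dots,(i_k,u_k))$ be $\bF_{\{i_1,\dots,i_k\}}$ evaluated at $x_{i_s}=u_s$. It is zero if two indices coincide.

\begin{theorem}
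For every integer $t\ge2$ and all $\lambda_k>0$,
\[
\bigl(\E\norm{\bF-\E\bF}_{2t}^{2t}\bigr)^{1/2t}\le\sum_{k\ge1}\Bigl(\frac e{e-1}\Bigr)^k\norm{Q_{k,\lambda_k}}_{L^{2t}}\,K_{\lambda_k}(f^{(k)})^{1/2t}.
\]
\end{theorem}

\begin{proof}
As before, $\cI_k(f^{(k)})/k!$ is the sum of $\bF_S((x_{i,j_i})_{i\in S})$ over all $|S|=k$ and all $j_i\le\nu_i$. Condition on $x_i=x_{i,1}$ for all $i$. Terms with some $j_i>1$ have conditional mean zero, and $\mathbb P(\nu_i\ge1)=1-1/e$. So the conditional mean is $(1-1/e)^k\sum_{|S|=k}\bF_S$. Apply Jensen's inequality, Lemma~\ref{lem:poisson} and the triangle inequality.
\end{proof}

For Gaussian variables the constant is again exact in each degree. Let $H_k$ be the monic Hermite polynomial.

\begin{theorem}
Let $\bP$ be a matrix polynomial of degree $d$ in independent standard Gaussians, and let $t\ge2$ be an integer. Then
\[
\bigl(\E\norm{\bP-\E\bP}_{2t}^{2t}\bigr)^{1/2t}\le\sum_{k=1}^d\frac{\norm{H_k(x_1)}_{L^{2t}}}{k!}\max_{a+b=k}\norm{\E\bP_{a,b,0}}_{2t}.
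\]
Equality holds for $\bP=H_d(x_1)$.
\end{theorem}

\begin{proof}
The $k$-th Wiener chaos component of $\bP$ is $1/k!$ times the Gaussian multiple integral of the kernel $\E\nabla^k\bP$ on $[n]^k$. Wick's formula expresses the $2t$-th trace moment of this integral as a sum of $\E H_k(x_1)^{2t}$ diagram values, all with blocks of size two. Apply Lemma~\ref{lem:reflect} with $\lambda=1$, and then the triangle inequality. For $\bP=H_d(x_1)$, the only nonzero expected derivative is $\E\partial_1^d\bP=d!$.
\end{proof}

Growth of order $t^{d/2}$ is thus necessary. In particular, the prefactor printed in \cite[Theorem 5.3]{TW24}, which is linear in $t$, is too small for $d\ge3$.

\section{Sharp Bounds for the Spectral Norm}\label{sec:sharp}

Throughout this section, $\bF$ is as in \eqref{eq:F}, $\sigma=\sigma(\bF)$, and $M\ge1$ is an integer. We may assume that $v=v(\bF)>0$, since otherwise $\bF$ is constant. Put $\delta=M^{d/2}v$.

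\subsection{Raising operators}

Consider the space with orthonormal basis $(e_W)_{W\subseteq[n]}$, and call $|W|$ the \emph{level} of $e_W$. Let $P_M$ project onto the levels at most $M$. Define $U_Ie_W=e_{W\cup I}$ if $I\cap W=\emptyset$, and $U_Ie_W=0$ otherwise. For a block matrix $X$ indexed by $a$-sets and $b$-sets, put
\[
T(X)=\sum_{I,J}X[I,J]\otimes U_IU_J^\T .
\]
On levels at most $M$ we have $\sum_{|J|=b}\norm{U_J^\T\psi}^2\le M^b\norm\psi^2$. Hence
\begin{equation}\label{eq:crude}
\norm{P_MT(X)P_M}\le M^{(a+b)/2}\norm X .
\end{equation}
The operator $\cF=\sum_{a,b}T(\hF_{a,b})$ has blocks $\bA_{W\triangle W'}$, so $\bF^{[M]}=P_M\cF P_M$.

A \emph{column of degree $b$} is a block column $B=(B_I)_{|I|=b}$, so that $T(B)=\sum_IB_I\otimes U_I$. Let $v(B)$ be the parameter $v$ of the polynomial $\sum_IB_Ix_I$, and put $w(B)=M^{b/2}v(B)$. Both vanish if $b=0$. For columns $B,B'$ of degrees $b\le b'\le d$, define a column of degree $b'-b$ by
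\[
(B\ctr B')_I=\sum_{|W|=b}B_W^\T B'_{I\sqcup W}.
\]
A set of size at most $d$ splits into two labelled parts in at most $2^d$ ways. Therefore
\begin{equation}\label{eq:vctr}
v(B\ctr B')\le2^{d/2}\norm B\,v(B'),\qquad v(DB')\le\norm D\,v(B'),
\end{equation}
where the matrix $D$ acts on each block.

\begin{lemma}\label{lem:product}
We have $\norm{P_M\bigl(T(B)^\T T(B')-T(B\ctr B')\bigr)P_M}\lesssim w(B)\,w(B')$. In particular,
\[
\norm{T(B)P_M}^2\le\norm B^2+C_d\,w(B)^2 .
\]
\end{lemma}

\begin{proof}
Operators on different coordinates commute, and $U_i^\T U_i=\Id-U_iU_i^\T$. Thus
\[
U_J^\T U_I=\sum_{W\subseteq I\cap J}(-1)^{|I\cap J|-|W|}\,U_{I\setminus W}U_{J\setminus W}^\T .
\]
This gives $T(B)^\T T(B')=\sum_{s=0}^bT(X_s)$, where, for $|I|=b'-s$ and $|J|=b-s$,
\[
X_s[I,J]=(-1)^{|I\cap J|}Y_s[I,J],\qquad Y_s[I,J]=\sum_{|W|=s}B_{J\sqcup W}^\T B'_{I\sqcup W}.
\]
The last term is $X_b=B\ctr B'$. For $s<b$, take block vectors $\xi=(\xi_{I,\alpha})$ and $\zeta=(\zeta_{J,\beta})$. Then
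\[
\ip\xi{Y_s\zeta}=\sum_{W,\alpha,\beta}\Bigl\langle\sum_J\zeta_{J,\beta}B_{J\sqcup W}e_\alpha,\ \sum_I\xi_{I,\alpha}B'_{I\sqcup W}e_\beta\Bigr\rangle\le v(B)\norm\zeta\cdot v(B')\norm\xi,
\]
by Cauchy--Schwarz and the definition of $v$. The identity $(-1)^{|I\cap J|}=\sum_K(-2)^{|K|}1_{K\subseteq I}1_{K\subseteq J}$ and Cauchy--Schwarz give $\norm{X_s}\le3^d\norm{Y_s}$. Now use \eqref{eq:crude}.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $1\le k=a+b\le d$ and $s=\norm{\hF_{a,b}}$. There are columns $B,B'$ of degrees $a,b$ such that
\begin{gather*}
\norm B\le s^{a/k},\qquad\norm{B'}\le s^{b/k},\qquad w(B)\lesssim\delta^{a/k},\qquad w(B')\lesssim\delta^{b/k},\\
\norm{P_M\bigl(T(\hF_{a,b})-T(B)T(B')^\T\bigr)P_M}\le\delta .
\end{gather*}
Consequently, for $0<\varepsilon\le1$,
\begin{equation}\label{eq:block}
\norm{P_MT(\hF_{a,b})P_M}\le(1+\varepsilon)\norm{\hF_{a,b}}+C_d\,\varepsilon^{-d/2}\delta .
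\end{equation}
\end{lemma}

\begin{proof}
Take a singular value decomposition $\hF_{a,b}=\sum_js_jy_jz_j^\T$, and keep the terms with $s_j>v$. Let $B$ and $B'$ have the vectors $s_j^{a/k}y_j$ and $s_j^{b/k}z_j$ as their columns. Then $\norm{\hF_{a,b}-BB'^\T}\le v$ and $T(BB'^\T)=T(B)T(B')^\T$. The approximation follows from \eqref{eq:crude}.

Next, $B=\hF_{a,b}Z$, where $Z$ has columns $s_j^{-b/k}z_j$. As in \eqref{eq:vctr}, we get $v(B)\le2^{d/2}v\norm Z\le2^{d/2}v^{a/k}$. Hence $w(B)\lesssim(M^{k/2}v)^{a/k}\le\delta^{a/k}$. The bound for $B'$ is symmetric.

Finally, put $s'=\max(s,C\varepsilon^{-d/2}\delta)$, with $C$ large in terms of $d$. Either $w(B)=0$ or $a/k\ge1/d$. In both cases Lemma~\ref{lem:product} gives $\norm{T(B)P_M}^2\le(1+\varepsilon)s'^{2a/k}$. Multiplying by the same bound for $B'$ proves \eqref{eq:block}.
\end{proof}

Inequality \eqref{eq:block} is trivial for $a=b=0$. Summing it with $\varepsilon=1$ gives
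\begin{equation}\label{eq:rough}
\norm{\bF^{[M]}}\lesssim\sigma+\delta .
\end{equation}

\subsection{From the random matrix to \texorpdfstring{$\bF^{[M]}$}{F[M]}}

Let $\mathcal P_M\subseteq L^2$ be the span of the functions that depend on at most $M$ of the variables. Let $\mathsf F_M$ be multiplication by $\bF$, compressed to vectors with entries in $\mathcal P_M$. We identify $e_W$ with $x_W\in L^2$.

\begin{lemma}\label{lem:trunc}
Suppose that $|x_i|\le L$ for all $i$.
\begin{enumerate}
\item[(a)] If $M\ge dt$, then $\E\norm{\bF}_{2t}^{2t}\le N_1\norm{\mathsf F_M}^{2t}$.
\item[(b)] The operator $\mathsf F_M$ is within $C_dL^d\delta$ of an operator of norm $\norm{\bF^{[M]}}$ that acts on multilinear polynomials as $\bF^{[M]}$.
\item[(c)] We have $\norm{\mathsf F_M}\lesssim(L^2M)^{d/2}\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E\tr(\bF\bF^\T)^t=\sum_{\alpha\le N_1}\E\norm{\cdots\bF\bF^\T e_\alpha}^2$, with $t$ alternating factors. Every partial product has entries in $\mathcal P_{dt}$. This proves (a).

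On $L^2(x_i)=\R1\oplus1^\perp$, multiplication by $x_i$ equals $U_i+U_i^\T+\Theta_i$. Here $U_i$ sends $1$ to $x_i$ and vanishes on $1^\perp$, and $\Theta_i$ is the compression of $x_i$ to $1^\perp$. Multiplication by $\bF$ is therefore the sum of the operators
\[
T_{a,b,c}=\sum_{|I|=a,\,|J|=b,\,|K|=c}\bA_{I\sqcup J\sqcup K}\otimes U_I\Theta_KU_J^\T,\qquad\Theta_K=\prod_{i\in K}\Theta_i .
\]
The $\Theta_i$ commute, are symmetric and have norm at most $L$. On $\mathcal P_M$, any product of $M+1$ distinct ones vanishes. So each point $y$ of their joint spectrum satisfies $\sum_{|K|=c}y_K^2\le(L^2M)^c$. The argument for \eqref{eq:crude} bounds the compression of $T_{a,b,c}$ by
\[
M^{(a+b)/2}\sup_y\norm{X_y},\qquad X_y[I,J]=\sum_{|K|=c}y_K\bA_{I\sqcup J\sqcup K}.
\]

We have $X_y\zeta=\hF_{a,b+c}\zeta'$, where $\zeta'_R=\sum_{J\sqcup K=R}y_K\zeta_J$. Hence $\norm{X_y}\lesssim(L^2M)^{c/2}\sigma$. Since $L\ge1$, this proves (c).

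For $c\ge1$ we also have $\norm{X_y}\le\norm{X_y}_F\lesssim(L^2M)^{c/2}v$. It remains to consider the terms with $c=0$. Both $U_i$ and $U_i^\T$ vanish on $\{1,x_i\}^\perp$. Decompose the space according to the set of coordinates $i$ that lie in this complement. The empty set gives $\bF^{[M]}$. Every other set gives a principal submatrix of $\bF^{[M]}$, tensored with an identity. This proves (b).
\end{proof}

\subsection{Lowering the level}

\begin{proposition}\label{prop:level}
For $1\le m\le M$,
\[
0\le\norm{\bF^{[M]}}-\norm{\bF^{[m]}}\lesssim\sigma/m^2+m^{6d^2}\delta .
\]
\end{proposition}

The first inequality holds because $\bF^{[m]}$ is a submatrix of $\bF^{[M]}$. For the second, we pass to the dilation of $\bF$, which changes $\sigma$ and $v$ by bounded factors. Thus $\bF$ is symmetric, and we must compare largest eigenvalues. Adding unused variables, we may assume that $n\ge M$. Normalize $\sigma=1$ and set $\gamma=m^{-3}$. By \eqref{eq:rough}, we may assume that
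\begin{equation}\label{eq:small}
m\ge2d,\qquad\delta\le c_d\,\gamma^{2d^2},
\end{equation}
where $c_d>0$ is a small constant chosen below.

Apply Lemma~\ref{lem:factor} to each $\hF_{a,b}$, and factor $\bA_\emptyset$ exactly. Put all the operators $T(B)/\sqrt2$ and $T(B')/\sqrt2$ side by side in a block row $\cV$. Let $\Sigma=\Sigma^\T=\Sigma^{-1}$ be the matrix that swaps the positions of each $B$ and its partner $B'$. Since $\cF$ is symmetric,
\begin{equation}\label{eq:lin}
\norm{P_M(\cF-\cV\Sigma\cV^\T)P_M}\lesssim\delta .
\end{equation}
Moreover, $\cV=\sum_{j=0}^dT(V_j)$ for columns $V_j$ of degree $j$ with $\norm{V_j}\lesssim1$ and $w(V_j)\lesssim\delta^{1/d}$. By Lemma~\ref{lem:product}, $\norm{\cV P_M}\lesssim1$.

A \emph{window} is an interval $\Lambda\subseteq[0,M]$ of levels. Let $\dim\Lambda$ be the number of sets at those levels. Let $\cV_\Lambda$ be the compression of $\cV$ to $\Lambda$, and put $\cF_\Lambda=\cV_\Lambda\Sigma\cV_\Lambda^\T$. Let $\mu_k$ be the maximum of $\lambda_{\max}(\cF_\Lambda)$ over all windows with at most $k+1$ levels, and put $\mu_{-1}=-\infty$.

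\begin{claim}\label{claim:window}
For $0\le k\le m$, we have $\mu_k\le\max\bigl(\mu_{k-1},\lambda_{\max}(\cF_{[0,k]})\bigr)+2\gamma$.
\end{claim}

\begin{proof}
Set $\lambda=\max(\mu_{k-1},\lambda_{\max}(\cF_{[0,k]}))+\gamma$, so that $|\lambda|\lesssim1$. Consider
\[
\cL_\Lambda=\begin{pmatrix}\lambda\Id&\cV_\Lambda\\\cV_\Lambda^\T&\Sigma\otimes\Id\end{pmatrix}.
\]
The Schur complement of its lower corner is $\lambda-\cF_\Lambda$. Call $\Lambda$ \emph{good} if it has at most $k$ levels or equals $[0,k]$. For good windows, $\lambda-\cF_\Lambda\succeq\gamma$, and therefore
\begin{equation}\label{eq:good}
\norm{\cL_\Lambda^{-1}}\lesssim1/\gamma,\qquad\nneg(\cL_\Lambda)=\nneg(\Sigma)\dim\Lambda .
\end{equation}
Each $\cL_\Lambda$ is a compression of the single operator $T(G_0)+\sum_{j=1}^d(T(G_j)+T(G_j)^\T)$, where
\[
G_0=\begin{pmatrix}\lambda\Id&V_0\\V_0^\T&\Sigma\end{pmatrix},\qquad G_j=\begin{pmatrix}0&V_j\\0&0\end{pmatrix}\quad(j\ge1).
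\]

We imitate Gaussian elimination from the top level downwards. For $h=0,\dots,k$, and for $j$ decreasing from $\min(d,h)$ to $0$, define columns of degree $j$ by
\begin{equation}\label{eq:rec}
H_{h,j}=G_j-\sum_{i=1}^{\min(d,h)-j}H_{h-j,i}\ctr\bigl(D_{h-j-i}^{-1}H_{h,j+i}\bigr),\qquad D_h=H_{h,0}.
\end{equation}
This recursion does not depend on any window, and each $D_h$ is symmetric. We prove by induction on $h$ that
\begin{equation}\label{eq:inv}
\norm{H_{h,j}}\le\Gamma,\qquad\norm{D_h^{-1}}\le\Gamma,\qquad\nneg(D_h)=\nneg(\Sigma).
\end{equation}
Here $\Gamma=C_0/\gamma$, and $C_0\ge1$ depends only on $d$. The implicit constants below do not depend on $C_0$.

Assume \eqref{eq:inv} for all indices smaller than $h$. By \eqref{eq:vctr} and downward induction on $j$,
\[
w(H_{g,j})\lesssim\Gamma^{2(d-j)}\delta^{1/d}\qquad(g\le h,\ j\ge1).
\]
Take any window $\Lambda$ with $h+1$ levels, and number its levels by their \emph{depth} $0,\dots,h$ from the top. Let $\mathcal D$ be block diagonal, with block $D_g\otimes\Id$ at depth $g$. Let $\cW$ be block triangular with identity diagonal. Its block from depth $g$ to depth $g-j$ is $T(D_{g-j}^{-1}H_{g,j})$ for $1\le j\le\min(d,g)$, and its other blocks are zero.

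The block of $\widetilde\cL_\Lambda=\cW^\T\mathcal D\cW$ from depth $g$ to depth $g-j$ is
\[
T(H_{g,j})+\sum_{i=1}^{\min(d,g)-j}T(H_{g-j,i})^\T\,T\bigl(D_{g-j-i}^{-1}H_{g,j+i}\bigr).
\]
By Lemma~\ref{lem:product} and \eqref{eq:rec}, it differs from $T(G_j)$ by at most $C_d\Gamma^{4d-3}\delta^{2/d}$. Both $\widetilde\cL_\Lambda$ and $\cL_\Lambda$ are symmetric and have at most $2d+1$ nonzero block diagonals. Hence
\begin{equation}\label{eq:back}
\norm{\widetilde\cL_\Lambda-\cL_\Lambda}\le\eta:=C_d\Gamma^{4d-3}\delta^{2/d}.
\end{equation}
Once $C_0$ is fixed, the choice of $c_d$ in \eqref{eq:small} makes $\eta/\gamma$ as small as we wish.

Now take $\Lambda=[0,h]$, which is good. By \eqref{eq:back}, the matrix $\widetilde\cL_\Lambda$ also satisfies \eqref{eq:good}. Depth $h$ is level zero, which contains just one set. We check the three parts of \eqref{eq:inv}.
\begin{itemize}
\item Sylvester's law of inertia and the induction hypothesis give $\nneg(D_h)=\nneg(\Sigma)$.
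\item The corner of $\widetilde\cL_\Lambda^{-1}$ at depth $h$ is $D_h^{-1}$. Hence $\norm{D_h^{-1}}\lesssim1/\gamma$.
\item Eliminate the depths smaller than $h-j$. In the Schur complement, the block from depth $h$ to depth $h-j$ is $T(H_{h,j})$ restricted to level zero, which has norm $\norm{H_{h,j}}$. The eliminated submatrix is empty, or is within $\eta$ of $\cL_{[j+1,h]}$ for the good window $[j+1,h]$. Since $\norm{\widetilde\cL_\Lambda}\lesssim1$, we get $\norm{H_{h,j}}\lesssim1/\gamma$.
\end{itemize}
This proves \eqref{eq:inv} for a suitable $C_0$.

Finally, let $\Lambda$ be any window with $k+1$ levels. By \eqref{eq:inv}, we have $\nneg(\widetilde\cL_\Lambda)=\nneg(\Sigma)\dim\Lambda$. By \eqref{eq:back}, the matrix $\cL_\Lambda+\eta$ has at most this many negative eigenvalues. Its invertible lower corner $(\Sigma+\eta)\otimes\Id$ already has this many. Inertia is additive under Schur complements, so
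\[
\lambda+\eta-\cV_\Lambda(\Sigma+\eta)^{-1}\cV_\Lambda^\T\succeq0 .
\]
Thus $\lambda_{\max}(\cF_\Lambda)\le\lambda+C_d\eta\le\lambda+\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
The operator $\cV^\T$ lowers the level by an amount between $0$ and $d$. So \eqref{eq:lin} shows that $\cF_{[0,k]}$ is within $C_d\delta$ of $\bF^{[k]}$. Iterating Claim~\ref{claim:window} gives
\[
\mu_m\le\lambda_{\max}(\bF^{[m]})+C_d/m^2 .
\]
Suppose that $\psi$ is supported on $m-d+1$ consecutive levels in $[0,M]$. Extend this interval downwards by $d$ levels, stopping at level zero. The resulting window supports both $\psi$ and $\cV^\T\psi$. Hence
\begin{equation}\label{eq:local}
\ip\psi{\cF\psi}\le(\mu_m+C_d\delta)\norm\psi^2 .
\end{equation}

We finish with a standard quadratic partition of unity. Let $\chi:\Z\to\R$ be a tent function supported on $m-d+1$ consecutive integers, with $\sum_\ell\chi(\ell)^2=1$. For $|j|\le d$,
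\[
\kappa(j):=\sum_\ell\chi(\ell)\chi(\ell+j)=1-\frac12\sum_\ell\bigl(\chi(\ell)-\chi(\ell+j)\bigr)^2=1-O_d(m^{-2}).
\]
Let $\psi$ be a top unit eigenvector of $\bF^{[M]}$. Obtain $\psi_s$ by multiplying its component at level $\ell$ by $\chi(\ell-s)$. Then $\sum_s\norm{\psi_s}^2=1$, and \eqref{eq:block} gives
\[
\sum_s\ip{\psi_s}{\cF\psi_s}=\sum_{a,b}\kappa(a-b)\ip\psi{T(\hF_{a,b})\psi}\ge\lambda_{\max}(\bF^{[M]})-C_d/m^2 .
\]
Applying \eqref{eq:local} to each $\psi_s$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:one} and \ref{thm:exact}}

\paragraph{Reduction to bounded variables.}
For each $r\ge1$, the matrix with columns $\mathrm{vec}\,\bA_R$, $|R|=r$, has norm at most $v$ and at most $N^2$ rows. Hence
\begin{equation}\label{eq:HS}
\sum_{S\ne\emptyset}\norm{\bA_S}_F^2\le dN^2v^2 .
\end{equation}
Suppose that $L\ge N/2$. Then $\E\norm{\bF-\bA_\emptyset}\lesssim Lv$, and \eqref{eq:crude} gives $\norm{\bF^{[m]}-\bA_\emptyset\otimes\Id}\lesssim m^{d/2}Lv$. Both theorems follow in this case.

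Otherwise, let $x_i'$ be $x_i1_{|x_i|\le e^6L}$, centered and rescaled to variance one. By \eqref{eq:L}, the discarded part has second moment at most $L^2e^{-6(q-2)}\le L^2/N^2$. So $|x_i'|\le4e^6L$ and $\norm{x_i-x_i'}_{L^2}\le2L/N$. The differences $x_S-x'_S$ are orthogonal, each with $L^2$ norm at most $2dL/N$. By \eqref{eq:HS}, $\E\norm{\bF(x)-\bF(x')}\lesssim Lv$. After enlarging $L$ by a constant factor, we may therefore assume that $|x_i|\le L\lesssim N$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $t=\lceil2\varepsilon^{-1}\log N\rceil$ and $M=dt$. Lemma~\ref{lem:trunc}(a),(b) and \eqref{eq:block}, the latter with $\varepsilon/3$, give
\[
\E\norm{\bF}\le e^{\varepsilon/4}\bigl((1+\varepsilon/3)\sigma+C_d\,\varepsilon^{-d/2}L^dM^{d/2}v\bigr).
\]
This is the stated bound, because $e^{\varepsilon/4}(1+\varepsilon/3)\le1+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
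Take $t=\lceil2m^2\log N\rceil$ and $M=dt$. Put $Z=\norm{\bF}$ and
\[
\Delta=(L^2M)^{d/2}v\lesssim m^d(L^2\log N)^{d/2}v .
\]
Since $N^{1/2t}\le1+m^{-2}$, Lemma~\ref{lem:trunc}(a),(b), inequality \eqref{eq:rough} and Proposition~\ref{prop:level} give
\begin{equation}\label{eq:upper}
\E Z\le\norm{\bF^{[m]}}+C_d\bigl(\sigma/m^2+m^{6d^2}\Delta\bigr).
\end{equation}

Next we bound the fluctuations. Let $\mathbf G$ be the matrix with columns $\mathrm{vec}\,\partial_i\bF$. It has degree at most $d-1$ and at most $N^2$ rows. If $y,z$ are top unit singular vectors of $\bF$, then
\[
V_+\le4L^2\sum_i\ip y{(\partial_i\bF)z}^2\le4L^2\norm{\mathbf G}^2 .
\]
The block of $\widehat{\mathbf G}_{a,b}\zeta$ indexed by $I$ is $\mathrm{vec}\sum_Ru_R\bA_{R\sqcup I}$, where $u_R=\sum_{i\in R}\zeta_{R\setminus\{i\},i}$. Hence $\sigma(\mathbf G)\lesssim v$. Applying (P4), and Lemma~\ref{lem:trunc}(a),(c) to $\mathbf G$, we obtain
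\begin{equation}\label{eq:conc}
\norm{(Z-\E Z)_+}_{L^{2t}}\lesssim\Delta .
\end{equation}

For the lower bound, let $\phi,\psi$ be top unit singular vectors of $\bF^{[m]}$. View them as vector-valued multilinear polynomials of degree at most $m$. Put $h=\norm{\phi(x)}\norm{\psi(x)}$, so that $\E h\le1$. By Lemma~\ref{lem:trunc}(b) and H\"older's inequality,
\[
\norm{\bF^{[m]}}-C_d\Delta\le\E\ip\phi{\bF\psi}\le\E[Zh]\le\E Z+\norm{(Z-\E Z)_+}_{L^{2t}}\norm h_{L^2}^{1/t}.
\]
The derivative matrices of the degree-$k$ parts of $\phi$ and $\psi$ have Frobenius norm at most $\sqrt{k!}$. So \eqref{eq:one}, applied with exponent four to each part, gives $\norm h_{L^2}\le(CmL)^{2m}$ with $C$ absolute. As $L\lesssim N$, our choice of $t$ gives $\norm h_{L^2}^{1/t}\lesssim1$. Therefore $\E Z\ge\norm{\bF^{[m]}}-C_d\Delta$.

Combine this with \eqref{eq:upper}, \eqref{eq:conc} and the identity $\E|Z-\E Z|=2\E(Z-\E Z)_+$.
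\end{proof}

\begin{remark}\label{rem:opt}\normalfont
The power of $\log N$ cannot be lowered. Let $\bF$ be a $D\times D$ diagonal matrix with entries $\prod_{s=1}^d\bigl(k^{-1/2}\sum_{l=1}^kx_{j,s,l}\bigr)$ for $j\in[D]$. Here the variables are independent signs and $k=\lfloor\log_2D/d\rfloor$. Different entries use disjoint variables, so $\sigma,v\lesssim1$, and $\norm{\bF^{[m]}}\lesssim m^{d/2}$ by \eqref{eq:crude}. With probability at least $1-1/e$, all the signs in some entry are positive. Hence $\E\norm{\bF}\gtrsim(\log D)^{d/2}$.
\end{remark}

\begin{remark}\normalfont
Theorem~\ref{thm:one} holds for standard Gaussian variables with $L=1$. Replace each variable by a normalized sum of independent signs, which preserves $\sigma$ and $v$, and use the central limit theorem.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Graph Matrices}

Let $x_e$ be the centered edge indicators of $G(n,p)$, scaled to variance one, with $p\le1/2$. Then $|x_e|\le p^{-1/2}$. Let $\tau$ be a fixed $2$-connected graph with $k\ge3$ vertices, $d$ edges and two distinct marked vertices $u_1,u_2$. Its graph matrix \cite{AMP21} is
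\[
\bM_\tau[i,j]=\sum_{\substack{\varphi:V(\tau)\to[n]\text{ injective}\\\varphi(u_1)=i,\ \varphi(u_2)=j}}\ \prod_{e\in E(\tau)}x_{\varphi(e)} .
\]
Let $g$ be the number of automorphisms of $\tau$ that fix both marked vertices. Let $r_s$ be the size of the orbit of $u_s$ under the automorphisms that fix the other marked vertex. Put $r=\max(r_1,r_2)$ and $\rho=\max(1,r-1)$.

\begin{theorem}
If $(p^{-1}\log n)^d=o(n)$, then
\[
\frac{\norm{\bM_\tau}}{n^{(k-1)/2}}\longrightarrow\sqrt g\,\Bigl(\sqrt\rho+\frac1{\sqrt\rho}\Bigr)\qquad\text{in }L^1 .
\]
\end{theorem}

For the clique $K_k$, the limit is $(k-1)\sqrt{(k-3)!}$. It exceeds the value $2\sqrt g$ suggested by the semicircle law as soon as $k\ge4$.

\begin{proof}
Let $\bF$ be the dilation of $\bM_\tau/\sqrt{gn^{k-1}}$. We first estimate its parameters.

Each matrix in the definitions of $\sigma$ and $v$ is a sum of boundedly many nonnegative matrices. There is one for each split $E(\tau)=E_1\sqcup E_2$ and each half of the dilation. In such a matrix, a row label determines $\varphi$ on a vertex set $X$, up to boundedly many choices. A column label does the same on a set $Y$, and $X\cup Y=V(\tau)$. Bounding row and column sums shows that the norm is $O(n^{(1-|X\cap Y|)/2})$.

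If $E_1$ and $E_2$ are both nonempty, then $|X\cap Y|\ge2$ by $2$-connectivity. For $v$, the remaining split has $X\cap Y=\{u_1,u_2\}$. For $\sigma$, the remaining splits have $|X\cap Y|=1$. Thus $\sigma=O(1)$, while $v$ and all $\norm{\hF_{a,b}}$ with $a,b\ge1$ are $O(n^{-1/2})$. By Theorem~\ref{thm:exact}, it suffices to find the limit of $\norm{\bF^{[m]}}$ as $n\to\infty$ and then $m\to\infty$.

Fix $m$, and put $T=T(\hF_{d,0})$ and $\Psi(Z)=\E[\bF Z\bF]$. By \eqref{eq:crude} and Lemma~\ref{lem:product}, on levels at most $m$ we have
\[
\cF=T+T^\T+o(1),\qquad T^\T(Z\otimes\Id)T=\Psi(Z)\otimes\Id+o(1)
\]
for bounded $Z$. Let $R_1,R_2$ project onto the all-ones vectors in the two halves of the dilation. Two embeddings of $\tau$ give the same monomial exactly when they differ by an automorphism. For example, $\E\bM_\tau^\T\bM_\tau$ has diagonal entries $(g+o(1))n^{k-1}$, and all its other entries equal $(g(r_2-1)+o(1))n^{k-2}$. The same count gives
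\[
\Psi(\Id)=\Id+(r_1-1)R_1+(r_2-1)R_2+o(1),\qquad\Psi(R_1),\ \Psi(R_2)=o(1).
\]

For the upper bound we use the inequality behind Lehner's formula \cite{Leh99}: if $Z\succ0$, then $T+T^\T\preceq Z^{-1}+T^\T ZT$. Take $Z=z\Id+y(R_1+R_2)$ with $z=\rho^{-1/2}$ and $y>0$. This gives
\[
\norm{\bF^{[m]}}\le\max(z+1/z,\ zr+1/y)+o(1).
\]
Since $zr\le z+1/z$, letting $y\to\infty$ yields the bound $z+1/z$.

For the lower bound, choose $s$ with $r_s=r$. Let $\xi_0$ be a unit vector at level zero in the range of $R_s$, and put $\xi_j=T^j\xi_0$. For $j\ge1$,
\[
\norm{\xi_j}^2=\ip{\xi_0}{\Psi^j(\Id)\xi_0}+o(1)=r+o(1).
\]
The compression of $T+T^\T$ to the span of the $\xi_j$ with $dj\le m$ therefore converges to a tridiagonal matrix. It has zero diagonal and off-diagonal entries $\sqrt r,1,1,\dots$. The infinite matrix of this form has norm at least $2$. If $r>2$, it has the square-summable eigenvector $(r^{-1/2},z,z^2,\dots)$, with eigenvalue $z+1/z$. Letting $m\to\infty$ completes the proof.
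\end{proof}

\end{document}
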